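\documentclass[12pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\im}[1]{\operatorname{im}(#1)}
\newcommand{\Sym}[1]{\operatorname{Sym}(#1)}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Subgroups of Uncountable Symmetric Groups Contained in No Maximal Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

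\begin{abstract}
Every proper subgroup of a finite group lies in a maximal subgroup, and P.~M.~Neumann asked whether the same holds in the symmetric group $\Sym{X}$ on an infinite set $X$. Baumgartner, Shelah, and Thomas found counterexamples under an additional set-theoretic hypothesis. We give counterexamples in ZFC whenever $|X|$ is a successor cardinal, for instance $\aleph_1$. For every such $X$ we construct a proper inverse submonoid of the symmetric inverse monoid $I_X$ which lies in no maximal subsemigroup and no maximal inverse subsemigroup of $I_X$. Its group of units is a proper subgroup of $\Sym{X}$ which lies in no maximal subgroup and no maximal subsemigroup of $\Sym{X}$.
\end{abstract}

\section{Introduction}

One of the main reasons for studying the maximal subalgebras of an algebra $A$ is that they detect generating sets. If every proper subalgebra of $A$ lies in a maximal one, then a subset generates $A$ precisely when no maximal subalgebra contains it. By Zorn's Lemma this is so when $A$ is finitely generated. For larger algebras it has to be decided case by case, and the answer determines how much a description of the maximal subalgebras could ever tell us.

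For the symmetric group $\Sym{X}$ on an infinite set $X$, the question goes back to P.~M.~Neumann (see \cite{BST}): \emph{is every proper subgroup of $\Sym{X}$ contained in a maximal subgroup?} The answer is positive for many subgroups. Macpherson and Neumann \cite{MN} dealt with those of finite \emph{relative rank}, that is, those which generate $\Sym{X}$ together with finitely many further elements. Macpherson and Praeger \cite{MP} dealt with subgroups of cardinality at most $|X|$ and, for countable $X$, with all subgroups that are not highly transitive. In the other direction, Baumgartner, Shelah, and Thomas \cite{BST} showed in 1993 that a negative answer is consistent. Their construction rests on a hypothesis about free products in a quotient of $\Sym{X}$, which follows from the Generalised Continuum Hypothesis but is not provable in ZFC. They left open whether the hypothesis can be removed. As far as we know, no counterexample has been given in ZFC for any set $X$; see \cite{Cameron} for a recent mention of the problem.

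The same issue arises for semigroups and clones. East, Mitchell, and P\'eresse \cite{EMP} classified the maximal subsemigroups of the full transformation semigroup which contain various large permutation groups, and gave sufficient conditions for a subsemigroup to lie in a maximal one. Hampenberg and P\'eresse \cite{HP} obtained the corresponding classifications for the \emph{symmetric inverse monoid} $I_X$ of all bijections between subsets of $X$. Their general method \cite[Theorem 2.7]{HP} starts from an inverse subsemigroup of finite relative rank, above which every proper subsemigroup does extend to a maximal one. Goldstern and Shelah \cite{GS} used the Continuum Hypothesis to construct a proper clone on a countable set which lies in no maximal clone.

In this paper we answer Neumann's question in ZFC. We prove that \emph{if $|X|$ is an infinite successor cardinal, then $\Sym{X}$ has a proper subgroup $G$ which is contained in no maximal subgroup of $\Sym{X}$} (Theorem \ref{thm:group}). The same $G$ is contained in no maximal subsemigroup of $\Sym{X}$ either. We deduce this from a theorem about $I_X$: the group $G$ is the group of units of a proper inverse submonoid $T$ of $I_X$ which lies in no maximal subsemigroup and no maximal inverse subsemigroup of $I_X$ (Theorem \ref{thm:inverse}). In both settings we obtain a criterion for generation in which increasing chains take the place of maximal subalgebras. It follows that any $|X|$ permutations lie in a proper subgroup which is contained in no maximal subgroup (Corollary \ref{cor:small}).

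Our construction does not use free products. We cut the cardinal $X$ into finitely many intervals, and define the weight of a bounded set to be the number of intervals in which it is large. Along a suitable ultrafilter (Theorem \ref{thm:ultrafilter}) this gives a weight with values in an ultrapower of $\N$, and every element of $I_X$ changes weights by a bounded, though possibly infinite, factor. The monoid $T$ consists of the elements for which the factor is finite. An element which decreases some weight by a very large factor must send a set of large weight into a single interval, where $T$ can imitate any partial bijection. This is what forces a subsemigroup containing $T$, and with unbounded factors in both directions, to be all of $I_X$. The idea of measuring growth modulo an ultrafilter is also behind \cite{GS}, and our recursive construction of the ultrafilter follows a pattern used by Canjar \cite{Canjar} on countable sets.

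\section{Preliminaries}

We work in ZFC. Throughout the paper, $\lambda$ is an arbitrary infinite cardinal, $\kappa=\lambda^+$ is its successor, and $X=\kappa$ is the set of ordinals less than $\kappa$. This section fixes notation and proves the combinatorial lemma on which the construction rests.

\subsection{Partial bijections}

We regard an element $f$ of $I_X$ as a subset of $X\times X$, with domain $\dom{f}$ and image $\im{f}$. Elements of $I_X$ act on the right and are composed from left to right; all other functions are written on the left. For $Z\subseteq X$ we put $Zf=\set{xf}{x\in Z\cap\dom{f}}$, we write $f|_Z$ for the restriction of $f$ to $Z\cap\dom{f}$, and we write $\id_Z$ for the identity on $Z$. We call $f$ \emph{total} if $\dom{f}=X$. If $V\subseteq I_X$, then $V^{-1}=\set{f^{-1}}{f\in V}$. A \emph{moiety} of $X$ is a subset $Z$ with $|Z|=|X\setminus Z|=\kappa$.

\subsection{Clubs and the dominating number}

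A subset of $\kappa$ is bounded if and only if it has at most $\lambda$ elements. So if an unbounded set is covered by at most $\lambda$ sets, then one of them is unbounded. A \emph{club} is a closed unbounded subset of $\kappa$; for convenience we require every club to contain $0$. If $C$ is a club and $\xi<\kappa$, then we put
\[
\xi^-_C=\max\set{\gamma\in C}{\gamma\leq\xi},\qquad \xi^+_C=\min\set{\gamma\in C}{\gamma>\xi}.
\]
The intervals $[\xi^-_C,\xi^+_C)$ partition $\kappa$ and are called the \emph{blocks} of $C$. We reserve the letter $L$ for the club $\set{\lambda\cdot\xi}{\xi<\kappa}$, whose blocks have order type $\lambda$.

We use the following standard facts; see \cite[Chapter 8]{Jech}. An intersection of at most $\lambda$ clubs is a club. Given at most $\kappa$ clubs, there is a club $C$, their diagonal intersection, such that $C\setminus E$ is bounded for each given club $E$. For every $a\colon\kappa\to\kappa$, the ordinals $\gamma$ which are \emph{closed under $a$}, meaning that $a(\xi)<\gamma$ for all $\xi<\gamma$, form a club.

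A collection $\mathcal{E}$ of clubs is \emph{cofinal} if for every club $C$ there is $E\in\mathcal{E}$ such that $E\setminus C$ is bounded. Let $\dd$ be the least cardinality of a cofinal collection; this is the \emph{dominating number} of $\kappa$. We have $\dd>\kappa$, since for any $\kappa$ clubs, the limit points of their diagonal intersection, together with $0$, form a club which shows that they are not cofinal.

\begin{lemma}\label{lem:escape}
Let $\mathcal{S}$ be a collection of fewer than $\dd$ unbounded subsets of $\kappa$. Then there is a club $C$ such that $S\setminus C$ is unbounded for every $S\in\mathcal{S}$.
\end{lemma}

\begin{proof}
If $S\setminus C$ is bounded, then so is $E\setminus C$, where $E$ is the closure of $S\cup\{0\}$. So if the lemma failed, then these closures would form a cofinal collection of cardinality less than $\dd$.
\end{proof}

\subsection{Splitting sets and guessing functions}

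We need one substantial result from the literature.

\begin{theorem}[\cite{RT,Rinot}]\label{thm:colouring}
There is a function $\chi\colon\kappa\times\kappa\to\{0,1\}$ such that, for all unbounded $A,B\subseteq\kappa$ and each $i\in\{0,1\}$, there are $\alpha\in A$ and $\beta\in B$ with $\alpha<\beta$ and $\chi(\alpha,\beta)=i$.
\end{theorem}

For regular $\lambda$ this holds even with $\kappa$ colours. It is due to Shelah for $\lambda>\aleph_0$ and to Moore \cite{Moore} for $\lambda=\aleph_0$, and Rinot and Todorcevic \cite{RT} give a uniform proof. For singular $\lambda$, Rinot \cite{Rinot} constructs a map from $[\kappa]^2$ to $[\kappa]^2$ such that, for all unbounded $A$ and $B$, the image of $\set{\{\alpha,\beta\}}{\alpha\in A,\ \beta\in B,\ \alpha<\beta}$ contains $[Z]^2$ for some unbounded $Z$. We obtain $\chi$ by composing this map with Sierpi\'nski's two-colouring of $[\kappa]^2$, which has no homogeneous set of cardinality $\kappa$; see \cite[Chapter 9]{Jech}.

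The use of a decreasing sequence of clubs in the next proof is adapted from Cummings and Shelah \cite{CS} and Raghavan and Shelah \cite{RS}. The latter paper proves the case $\theta=2$ for regular cardinals above $\beth_\omega$.

\begin{lemma}\label{lem:split}
Let $\mathcal{S}$ be a collection of fewer than $\dd$ unbounded subsets of $\kappa$, and let $\theta$ be an ordinal with $0<\theta\leq\lambda$. Then there is $F\colon\kappa\to\theta$ such that $\set{\xi\in S}{F(\xi)=i}$ is unbounded for all $S\in\mathcal{S}$ and $i<\theta$.
\end{lemma}

\begin{proof}
We use induction on $\theta$, for all $\mathcal{S}$ at once. The case $\theta=1$ is trivial.

Let $\theta=2$ and $S\in\mathcal{S}$. By Theorem \ref{thm:colouring}, for each $i\in\{0,1\}$ the set of those $\alpha$ with $\chi(\alpha,\xi)\neq i$ for all $\xi\in S$ above $\alpha$ is bounded. So there is $a_S\colon\kappa\to\kappa$ such that, for all sufficiently large $\alpha$, the map $\xi\mapsto\chi(\alpha,\xi)$ takes both values on $S\cap(\alpha,a_S(\alpha))$. Let $E_S$ be the club of ordinals closed under $a_S$. By Lemma \ref{lem:escape}, there is a club $C$ such that every $E_S\setminus C$ is unbounded. Define $F(\xi)=\chi(\xi^-_C,\xi)$. If $\gamma\in E_S\setminus C$ and $\alpha=\gamma^-_C$, then $\alpha<\gamma$, so $a_S(\alpha)<\gamma$. Moreover, $\xi^-_C=\alpha$ for every $\xi\in(\alpha,\gamma)$. Since $\alpha$ can be made arbitrarily large, $F$ takes each value on an unbounded subset of $S$.

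Suppose that the lemma holds for $\theta$. By the previous paragraph, there is $Z\subseteq\kappa$ such that $S\cap Z$ and $S\setminus Z$ are unbounded for every $S\in\mathcal{S}$. Apply the lemma for $\theta$ to the sets $S\cap Z$, and redefine the resulting function to have value $\theta$ outside $Z$. This proves the lemma for $\theta+1$.

Finally, let $\theta$ be a limit ordinal. Define a decreasing sequence of clubs $(C_i)_{i<\theta}$, starting with $C_0=\kappa$ and taking intersections at limits. Given $C_i$, use Lemma \ref{lem:escape} to choose $C_{i+1}\subseteq C_i$ such that
\begin{equation}\label{eq:drop}
\set{\xi^-_{C_i}}{\xi\in S}\setminus C_{i+1}\quad\text{is unbounded for every }S\in\mathcal{S}.
\end{equation}
For each $\xi<\kappa$, the sequence of ordinals $(\xi^-_{C_i})_{i<\theta}$ is non-increasing, and so it is constant from some least index $j(\xi)<\theta$ onwards. Put $Z_j=\set{\xi}{j(\xi)=j}$. If $S\in\mathcal{S}$ and $i<\theta$, then \eqref{eq:drop} shows that $j(\xi)>i$ for unboundedly many $\xi\in S$. Hence $S\cap Z_j$ is unbounded for some $j>i$.

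For $0<j<\theta$, the induction hypothesis gives $F_j\colon\kappa\to j$ which takes every value unboundedly often on each unbounded set of the form $S\cap Z_j$ with $S\in\mathcal{S}$. The function which agrees with $F_j$ on $Z_j$ for $j>0$, and is $0$ on $Z_0$, is as required.
\end{proof}

For total functions and under the assumption $2^\lambda=\kappa$, the next lemma is a theorem of Matet and Shelah; see \cite[Section 3]{BBFM}. We cannot make that assumption, and so we give a full proof.

\begin{lemma}\label{lem:guess}
Let $\Omega$ be a set of cardinality $\kappa$, and let $\mathcal{G}$ be a collection of fewer than $\dd$ functions, each from an unbounded subset of $\kappa$ to $\Omega$. Then there is $F\colon\kappa\to\Omega$ which agrees with each $g\in\mathcal{G}$ on an unbounded set.
\end{lemma}

\begin{proof}
We may assume that $\Omega=\kappa$. For $g\in\mathcal{G}$ and $\alpha<\kappa$, pick $\xi\in\dom{g}$ above $\alpha$, and let $a_g(\alpha)$ exceed both $\xi$ and $g(\xi)$. Let $E_g$ be the club of ordinals closed under $a_g$, and use Lemma \ref{lem:escape} to find a club $C$ such that every $E_g\setminus C$ is unbounded. If $\gamma\in E_g\setminus C$, then there is $\xi\in\dom{g}$ with $\gamma^-_C<\xi<\gamma$ and $g(\xi)<\gamma<\xi^+_C$. Thus $g(\xi)<\xi^+_C$ for unboundedly many $\xi\in\dom{g}$.

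Fix a surjection $s_\xi\colon\lambda\to\xi^+_C$ for every $\xi<\kappa$. For each $g$ there is $i<\lambda$ such that $S_g=\set{\xi\in\dom{g}}{g(\xi)=s_\xi(i)}$ is unbounded. Let $F_0\colon\kappa\to\lambda$ be given by Lemma \ref{lem:split} for the sets $S_g$. Then $F(\xi)=s_\xi(F_0(\xi))$ defines the required function.
\end{proof}

\section{An ultrafilter with coherent cuts}

In this section we construct an ultrafilter $\U$ on $\kappa$, together with the finite sets at which we will cut $X$. We say that a statement holds for \emph{almost all} $\delta$ if the set of $\delta<\kappa$ for which it holds belongs to $\U$.

\begin{theorem}\label{thm:ultrafilter}
There are an ultrafilter $\U$ on $\kappa$, all of whose members are unbounded, and finite sets $Y_\alpha(\delta)\subseteq L$, for $\alpha<\dd$ and $\delta<\kappa$, with the following properties.
\begin{enumerate}[\normalfont(i)]
\item $|Y_\alpha(\delta)|\geq2$ and $\min Y_\alpha(\delta)>\delta$ for all $\alpha$ and $\delta$.
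\item If $\alpha<\beta<\dd$, then $Y_\alpha(\delta)\subseteq Y_\beta(\delta)$ and $|Y_\alpha(\delta)|^2\leq|Y_\beta(\delta)|$ for almost all $\delta$.
\item For every club $C$ there is $\alpha<\dd$ such that, whenever $\alpha<\beta<\dd$, we have $Y_\beta(\delta)\setminus Y_\alpha(\delta)\subseteq C$ for almost all $\delta$.
\item For every club $C$ there is $D\in\U$ which has at most one point in each block of $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\set{C_\alpha}{\alpha<\dd}$ be a cofinal collection of clubs. We recursively choose functions $Y_\alpha$ satisfying (i), and sets $D_\alpha$ having at most one point in each block of $C_\alpha$. For a finite set $s$ of indices, let $E_s$ be the set of $\delta\in\bigcap_{\alpha\in s}D_\alpha$ such that
\[
Y_\alpha(\delta)\subseteq Y_{\alpha'}(\delta)\subseteq Y_\alpha(\delta)\cup C_\alpha
\quad\text{and}\quad |Y_\alpha(\delta)|^2\leq|Y_{\alpha'}(\delta)|
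\]
for all $\alpha<\alpha'$ in $s$. Here $E_\emptyset=\kappa$. We will ensure that every $E_s$ is unbounded.

Suppose that this has been done for all finite subsets of some $\beta<\dd$. Let $s\subseteq\beta$ be finite and $\delta\in E_s$. The set $Y=\bigcup_{\alpha\in s}Y_\alpha(\delta)$ is contained in $Y_\alpha(\delta)\cup C_\alpha$ for every $\alpha\in s$. Form $g_s(\delta)$ by adding to $Y$ a further $|Y|^2+2$ points of $L\cap\bigcap_{\alpha\in s}C_\alpha$, all greater than $\delta$. This defines fewer than $\dd$ functions $g_s$, with values among the $\kappa$ finite subsets of $L$. By Lemma \ref{lem:guess}, there is a function $Y_\beta$ such that
\[
E'_s=\set{\delta\in E_s}{Y_\beta(\delta)=g_s(\delta)}
\]
is unbounded for every $s$. By changing $Y_\beta$ at points which lie in none of these sets, we may assume that it satisfies (i).

Next, for every $\gamma\in C_\beta$ whose block meets $E'_s$, let $g'_s(\gamma)$ be a point of $E'_s$ in that block. Each $g'_s$ has unbounded domain, and so Lemma \ref{lem:guess} gives $F\colon\kappa\to\kappa$ which agrees with each $g'_s$ on an unbounded set. Let
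\[
D_\beta=\set{F(\gamma)}{\gamma\in C_\beta\text{ and }F(\gamma)\text{ lies in the block of }C_\beta\text{ containing }\gamma}.
\]
Then $E'_s\cap D_\beta$ is an unbounded subset of $E_{s\cup\{\beta\}}$. This completes the recursion.

Since $E_{s\cup s'}\subseteq E_s\cap E_{s'}$, there is an ultrafilter $\U$ containing every $E_s$ and the complement of every bounded set. Conditions (i) and (ii) hold by construction. Given a club $C$, choose $\alpha<\dd$ and $\eta<\kappa$ such that $C_\alpha\setminus C\subseteq\eta$. Then $\alpha$ satisfies (iii), because $\min Y_\beta(\delta)>\delta\geq\eta$ for almost all $\delta$, and $D=D_\alpha\setminus\eta$ satisfies (iv).
\end{proof}

We fix $\U$ and the sets $Y_\alpha(\delta)$ for the rest of the paper. From now on $\alpha$ and $\beta$ always denote ordinals less than $\dd$.

\section{Weights and distortion}

In this section we define the monoid $T$, the group $G$, and the chains which lie above them.

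Let $\N^*=\N^\kappa/\U$ be the ultrapower of $\N=\{0,1,2,\dots\}$. Its elements are the functions from $\kappa$ to $\N$, two of which are identified if they agree almost everywhere. They are added and multiplied pointwise, and are linearly ordered by comparison almost everywhere. We identify $\N$ with the constant functions. Let $m_\alpha\in\N^*$ be the class of $\delta\mapsto|Y_\alpha(\delta)|$. Then $m_\alpha\geq2$, and $m_\alpha^2\leq m_\beta$ when $\alpha<\beta$. Hence
\begin{equation}\label{eq:growth}
m_\alpha^n<m_{\alpha+\omega}\quad\text{for all }n\in\N.
\end{equation}

If $Y_\alpha(\delta)=\{y_1<\dots<y_n\}$, then its \emph{cells} are the intervals
\[
[0,y_1),\ [y_1,y_2),\ \dots,\ [y_n,\kappa).
\]
For a bounded set $Z\subseteq X$, let $w_{\alpha,\delta}(Z)$ be the number of cells $I$ of $Y_\alpha(\delta)$ with $|Z\cap I|=\lambda$. This function is monotone and subadditive, and it vanishes precisely on the sets of cardinality less than $\lambda$.

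By a \emph{family} we will always mean a sequence $\bA=(A_\delta)_{\delta<\kappa}$ of bounded subsets of $X$ such that $\set{\delta}{x\in A_\delta}$ is bounded for every $x\in X$. Inclusion and Boolean operations on families are defined term by term, as is $\bA f=(A_\delta f)_{\delta<\kappa}$ for $f\in I_X$. Subfamilies, countable unions of families, and images $\bA f$ of families are again families. We say that $\bA$ is a family \emph{in} $Z$ if every $A_\delta$ is a subset of $Z$. For $D\subseteq\kappa$ we write
\[
\bA[D]=\bigcup_{\delta\in D}A_\delta.
\]

\begin{lemma}\label{lem:families}
Let $\bA$ be a family.
\begin{enumerate}[\normalfont(i)]
\item There is $D\in\U$ such that the sets $A_\delta$ with $\delta\in D$ are pairwise disjoint.
\item If $Z\subseteq X$ and $|Z|=\kappa$, then there is $D\in\U$ with $|Z\setminus\bA[D]|=\kappa$.
\item There is $\alpha$ such that, for each $\beta>\alpha$ and almost all $\delta$, the functions $w_{\alpha,\delta}$ and $w_{\beta,\delta}$ agree on all subsets of $A_\delta$.
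\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a(\xi)<\kappa$ above all elements of $A_\xi$ and above all $\delta$ with $\xi\in A_\delta$. Let $C$ be the club of ordinals closed under $a$. If $\gamma\in C$ and $\xi\in A_\delta$, then $\xi<\gamma$ if and only if $\delta<\gamma$. So $A_\delta$ lies in the block of $C$ containing $\delta$, and (i) follows from Theorem \ref{thm:ultrafilter}(iv).

For (ii), choose distinct points $z_\delta\in Z\setminus A_\delta$ and apply (i) to the family $(A_\delta\cup\{z_\delta\})_{\delta<\kappa}$. Then $z_\delta\notin\bA[D]$ for every $\delta\in D$.

For (iii), let $\alpha$ be given by Theorem \ref{thm:ultrafilter}(iii) for $C$. If $\beta>\alpha$, then $Y_\alpha(\delta)\subseteq Y_\beta(\delta)\subseteq Y_\alpha(\delta)\cup C$ for almost all $\delta$. For such $\delta$, the cells of $Y_\alpha(\delta)$ and of $Y_\beta(\delta)$ induce the same partition on each block of $C$.
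\end{proof}

We call $\alpha$ \emph{stable} for $\bA$ if it satisfies Lemma \ref{lem:families}(iii). In that case every $\beta\geq\alpha$ is stable for every subfamily of $\bA$. The \emph{weight} $w(\bA)\in\N^*$ is the class of
\[
\delta\mapsto w_{\alpha,\delta}(A_\delta),
\]
where $\alpha$ is stable for $\bA$; it does not depend on the choice of $\alpha$. We have $w(\bA\cup\bB)\leq w(\bA)+w(\bB)$, and $w(\bA)\leq w(\bB)$ if $A_\delta\subseteq B_\delta$ for almost all $\delta$. Since bijections preserve cardinality,
\begin{equation}\label{eq:zero}
w(\bA)=0\iff w(\bA f)=0\quad\text{for every family }\bA\text{ in }\dom{f}.
\end{equation}

Every weight is less than some $m_\beta$, since $w(\bA)\leq m_\alpha+1<m_{\alpha+1}$ when $\alpha$ is stable for $\bA$. Conversely, define the family $\bK^\alpha$ by
\[
K^\alpha_\delta=[\delta,\ \max Y_\alpha(\delta)+\lambda).
\]
If $\beta\geq\alpha$, then for almost all $\delta$ the blocks $[y,y+\lambda)$ of $L$ with $y\in Y_\alpha(\delta)$ lie in distinct cells of $Y_\beta(\delta)$. Hence
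\begin{equation}\label{eq:heavy}
w(\bK^\alpha)\geq m_\alpha.
\end{equation}

For $m\in\N^*$ with $m\geq2$, let
\[
W(m)=\set{f\in I_X}{(\exists n\in\N)(\text{for all families }\bA)\ \ w(\bA f)\leq m^n\,w(\bA)}.
\]
The objects of our main theorems are
\begin{align*}
T&=W(2)\cap W(2)^{-1}, & W_\alpha&=W(m_\alpha),\\
G&=T\cap\Sym{X}, & G_\alpha&=W_\alpha\cap W_\alpha^{-1}\cap\Sym{X}.
\end{align*}
By monotonicity, it suffices to consider families in $\dom{f}$ in the definition of $W(m)$. So $f\in T$ if and only if there is $k\in\N$ such that, for every family $\bA$ in $\dom{f}$, each of $w(\bA)$ and $w(\bA f)$ is at most $k$ times the other.

\begin{theorem}\label{thm:chain}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item $T$ is an inverse submonoid of $I_X$. It contains every restriction of one of its elements, and every element of $I_X$ which is a union of finitely many of its elements.
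\item The sets $W_\alpha$ form an increasing chain of submonoids of $I_X$ containing $T$.
\item Every subset of $I_X$ of cardinality at most $\kappa$ is contained in $W_\alpha\cap W_\alpha^{-1}$ for some $\alpha$.
\item For every $\alpha$ there is a permutation of $X$ which is not in $W_\alpha\cup W_\alpha^{-1}$.
\end{enumerate}
\end{theorem}

Part (iii) depends on the following estimate. For $f\in I_X$, let $C_f$ be the club of all $\gamma<\kappa$ such that $x<\gamma\iff xf<\gamma$ for every $x\in\dom{f}$. A \emph{threshold} for $f$ is an $\alpha$ which satisfies Theorem \ref{thm:ultrafilter}(iii) for $C=C_f$.

\begin{lemma}\label{lem:estimate}
Let $\alpha$ be a threshold for $f\in I_X$, and let $\bA$ be a family in $\dom{f}$.
\begin{enumerate}[\normalfont(i)]
\item Each of $w(\bA)$ and $w(\bA f)$ is at most $m_\alpha^3$ times the other.
\item If $A_\delta$ and $A_\delta f$ are disjoint from $K^\alpha_\delta$ for almost all $\delta$, then each of $w(\bA)$ and $w(\bA f)$ is at most $3$ times the other.
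\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta>\alpha$ be stable for $\bA\cup\bA f$. Almost all $\delta$ satisfy $Y_\alpha(\delta)\subseteq Y_\beta(\delta)\subseteq Y_\alpha(\delta)\cup C_f$. Fix such a $\delta$, and call a cell of $Y_\beta(\delta)$ \emph{exceptional} if it has an endpoint in $Y_\alpha(\delta)$. Any other cell $I$ has both endpoints in $C_f\cup\{\kappa\}$, and so $(A_\delta\cap I)f=A_\delta f\cap I$. Thus only exceptional cells can contribute differently to $w_{\beta,\delta}(A_\delta)$ and $w_{\beta,\delta}(A_\delta f)$.

There are at most $2|Y_\alpha(\delta)|$ exceptional cells. Apart from the cell ending at $\min Y_\alpha(\delta)$ and the cell beginning at $\max Y_\alpha(\delta)$, they are all contained in $K^\alpha_\delta$. So $w(\bA)$ and $w(\bA f)$ differ by at most $2m_\alpha$ in general, and by at most $2$ under the hypothesis of (ii). By \eqref{eq:zero}, the two weights are both $0$ or both at least $1$. Since $1+2m_\alpha\leq m_\alpha^3$, the lemma follows.
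\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Each $W(m)$ contains the identity and is closed under composition and restriction, directly from its definition. If $f,g\in W(m)$ and $f\cup g\in I_X$, then $f\cup g\in W(m)$, since $w$ is subadditive and $2m^n\leq m^{n+1}$. Also $W(m)\subseteq W(m')$ when $m\leq m'$. This proves (i) and (ii).

For (iii), let $F\subseteq I_X$ with $|F|\leq\kappa$, and let $C$ be a club such that $C\setminus C_f$ is bounded for every $f\in F$. Let $\alpha$ satisfy Theorem \ref{thm:ultrafilter}(iii) for $C$. Since $\min Y_\beta(\delta)>\delta$, this $\alpha$ is a threshold for every $f\in F$. So $F\subseteq W_\alpha\cap W_\alpha^{-1}$ by Lemma \ref{lem:estimate}(i).

For (iv), let $A_\delta$ be the block of $L$ immediately following $K^{\alpha+\omega}_\delta$. Then $\bA$ is a family of weight $1$. By Lemma \ref{lem:families}(i), there is $D\in\U$ such that the sets $A_\delta\cup K^{\alpha+\omega}_\delta$ with $\delta\in D$ are pairwise disjoint. Both $A_\delta$ and $K^{\alpha+\omega}_\delta$ have cardinality $\lambda$, so some involution $h\in\Sym{X}$ interchanges them for every $\delta\in D$. By \eqref{eq:heavy} and \eqref{eq:growth}, $w(\bA h)\geq m_{\alpha+\omega}>m_\alpha^n\,w(\bA)$ for all $n\in\N$. Hence $h=h^{-1}\notin W_\alpha$.
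\end{proof}

\section{The symmetric inverse monoid}

In this section we determine which subsemigroups of $I_X$ containing $T$ are proper.

\begin{theorem}\label{thm:inverse}
A subsemigroup of $I_X$ containing $T$ is proper if and only if it is contained in $W_\alpha$ or $W_\alpha^{-1}$ for some $\alpha<\dd$. The proper inverse submonoid $T$ is contained in no maximal subsemigroup and in no maximal inverse subsemigroup of $I_X$.
\end{theorem}

The first two lemmas pass between families and elements of $T$. The first says that the failure of a partial bijection to lie in $T$ is confined to a single family.

\begin{lemma}\label{lem:outside}
For every $f\in I_X$ there is a family $\bB$ such that $\delta\in B_\delta$ for all $\delta$, $\bB f\subseteq\bB$, $\bB f^{-1}\subseteq\bB$, and
\[
f|_{X\setminus\bB[D]}\in T\quad\text{for every }D\in\U.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be a threshold for $f$, and let $\bB=\bigcup_{n\in\mathbb{Z}}\bK^\alpha f^n$, where $f^0=\id_X$. Only the last assertion needs proof. Let $D\in\U$ and let $\bA$ be a family in $\dom{f}\setminus\bB[D]$. If $\delta\in D$, then $A_\delta$ is disjoint from $B_\delta$, and so is $A_\delta f$, because $B_\delta f^{-1}\subseteq B_\delta$. Since $K^\alpha_\delta\subseteq B_\delta$, Lemma \ref{lem:estimate}(ii) applies.
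\end{proof}

\begin{lemma}\label{lem:inside}
Let $f\in I_X$, and let $\bB$ be a family in $\dom{f}$ such that $w(\bA f)=w(\bA)$ for every $\bA\subseteq\bB$. Then $f|_{\bB[D]}\in T$ for some $D\in\U$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a threshold for $f$. By Lemma \ref{lem:families}(i), there is $D\in\U$ such that the sets $B_\delta\cup B_\delta f\cup K^\alpha_\delta$ with $\delta\in D$ are pairwise disjoint. Let $\bA$ be any family in $\bB[D]$, and put $\bA'=\bA\cap\bB$ and $\bA''=\bA\setminus\bB$. By assumption, $w(\bA'f)=w(\bA')$. If $\delta\in D$, then $A''_\delta\subseteq\bB[D\setminus\{\delta\}]$, and so $A''_\delta$ and $A''_\delta f$ are disjoint from $K^\alpha_\delta$. By Lemma \ref{lem:estimate}(ii),
\[
w(\bA f)\leq w(\bA'f)+w(\bA''f)\leq w(\bA')+3w(\bA'')\leq4w(\bA).
\]
In the same way $w(\bA)\leq4w(\bA f)$.
\end{proof}

The next two lemmas provide a large supply of elements of $T$.

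\begin{lemma}\label{lem:embed}
Let $\bB$ and $\bP$ be families with $w(\bB)<w(\bP)$. Then there are $D\in\U$ and $t\in T$ such that $\dom{t}=\bB[D]$ and $B_\delta t\subseteq P_\delta$ for every $\delta\in D$.
\end{lemma}

\begin{proof}
Let $\alpha$ be stable for $\bB\cup\bP$. Choose $D_0\in\U$ such that the sets $B_\delta\cup P_\delta$ with $\delta\in D_0$ are pairwise disjoint, and $w_{\alpha,\delta}(B_\delta)<w_{\alpha,\delta}(P_\delta)$ for all $\delta\in D_0$.

Let $\delta\in D_0$, and let $I_1,\dots,I_n$ be the cells of $Y_\alpha(\delta)$ which meet $B_\delta$ in $\lambda$ points. There are distinct cells $J_0,\dots,J_n$ which meet $P_\delta$ in $\lambda$ points. Map $B_\delta\cap I_i$ injectively into $P_\delta\cap J_i$ for $1\leq i\leq n$. Fewer than $\lambda$ points of $B_\delta$ remain; map them injectively into $P_\delta\cap J_0$. The resulting injection preserves $w_{\alpha,\delta}(Z)$ for every $Z\subseteq B_\delta$.

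The union $f$ of these injections is an element of $I_X$. It satisfies the hypothesis of Lemma \ref{lem:inside} for the family which agrees with $\bB$ on $D_0$ and is empty elsewhere. So there is $D\in\U$, which we may take inside $D_0$, such that $t=f|_{\bB[D]}\in T$.
\end{proof}

\begin{lemma}\label{lem:transitive}
For any two subsets of $X$ of cardinality $\kappa$, there is an element of $T$ which is a bijection from the first onto the second.
\end{lemma}

\begin{proof}
Since $T$ is an inverse monoid, it suffices to find a bijection in $T$ from $X$ onto a given $Z$ with $|Z|=\kappa$. Let $f_0$ and $f_1$ be total elements of $I_X$ whose images are disjoint subsets of $Z$. Let $\bB$ be given by Lemma \ref{lem:outside} for $f_0$. Choose $\alpha$ such that $w(\bB)<m_\alpha$ and $f_1^{-1}\in W_\alpha$, and put $\bP=\bK^{\alpha+\omega}f_1$. For some $n\in\N$,
\[
m_{\alpha+\omega}\leq w(\bP f_1^{-1})\leq m_\alpha^n\,w(\bP),
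\]
and so $w(\bP)>m_\alpha>w(\bB)$ by \eqref{eq:growth}. Let $D$ and $t$ be given by Lemma \ref{lem:embed}. Then $\im{t}\subseteq\im{f_1}$, and so
\[
u=t\cup f_0|_{X\setminus\bB[D]}
\]
is a total element of $T$ with $\im{u}\subseteq Z$. As in the proof of the Schr\"oder--Bernstein Theorem, let $R=\bigcup_{i\geq0}(X\setminus Z)u^i$. Then $u|_R\cup\id_{X\setminus R}$ is a bijection from $X$ onto $Z$, and it lies in $T$ by Theorem \ref{thm:chain}(i).
\end{proof}

We now come to the key step: elements which decrease weights by arbitrarily large factors can be used to move any family into a single cell.

\begin{lemma}\label{lem:compress}
Let $V$ be a subsemigroup of $I_X$ which contains $T$ and is not contained in any $W_\alpha^{-1}$. For every family $\bB$ there is $p\in V$ such that $B_\delta\subseteq\dom{p}$ for almost all $\delta$ and $w(\bB p)\leq1$.
\end{lemma}

\begin{proof}
Choose $\alpha$ with $w(\bB)<m_\alpha$, and let $e\in V\setminus W_\alpha^{-1}$. Since $e^{-1}\notin W_\alpha$, there is a family $\bA$ in $\dom{e}$ with $w(\bA)>m_\alpha\,w(\bA e)$. Let $\beta$ be stable for $\bA\cup\bA e$. Then
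\begin{equation}\label{eq:contract}
w_{\beta,\delta}(A_\delta)>|Y_\alpha(\delta)|\cdot w_{\beta,\delta}(A_\delta e)
\end{equation}
for almost all $\delta$. For such a $\delta$, let $I_1,\dots,I_n$ be the cells of $Y_\beta(\delta)$ which meet $A_\delta e$ in $\lambda$ points, so that $n=w_{\beta,\delta}(A_\delta e)$. The sets $A_\delta\cap I_ie^{-1}$ cover all but fewer than $\lambda$ points of $A_\delta$. By \eqref{eq:contract} and subadditivity, one of them, which we call $P_\delta$, satisfies $w_{\beta,\delta}(P_\delta)>|Y_\alpha(\delta)|$. For all other $\delta$ let $P_\delta=\emptyset$.

Then $\bP\subseteq\bA$ is a family with $w(\bP)>m_\alpha>w(\bB)$. Each $P_\delta e$ lies in a single cell of $Y_\beta(\delta)$, and so $w(\bP e)\leq1$. If $t\in T$ is given by Lemma \ref{lem:embed} for $\bB$ and $\bP$, then $p=te$ is as required.
\end{proof}

\begin{lemma}\label{lem:total}
Let $V$ be a subsemigroup of $I_X$ containing $T$. Let $p\in V$ and $Z\subseteq\dom{p}$ with $|\dom{p}\setminus Z|=\kappa$. Then there is a total $u\in V$ such that $u|_Z=p|_Z$ and $u|_{X\setminus Z}\in T$.
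\end{lemma}

\begin{proof}
By Lemma \ref{lem:outside} and Lemma \ref{lem:families}(ii), there is $R\subseteq\dom{p}\setminus Z$ with $|R|=\kappa$ and $p|_R\in T$. By Lemma \ref{lem:transitive}, there is a bijection $t\in T$ from $X$ onto $R$. Then $\id_Z\cup\,t|_{X\setminus Z}\in T$, and we may take $u=(\id_Z\cup\,t|_{X\setminus Z})\,p$.
\end{proof}

The factorisation at the end of the following argument is modelled on the proof of \cite[Theorem 2.7]{HP}. There the middle factor comes from the symmetric group on a moiety, whose role is played here by a family of weight at most $1$.

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
By Theorem \ref{thm:chain}(iv), every $W_\alpha$ and $W_\alpha^{-1}$ is proper. Conversely, let $V$ be a subsemigroup containing $T$ which is contained in none of them. Let $h\in I_X$ be arbitrary. We will show that $h\in V$.

Let $\bB$ be given by Lemma \ref{lem:outside} for $h$. Both $V$ and $V^{-1}$ satisfy the hypotheses of Lemma \ref{lem:compress}. So there are $p\in V$, $q\in V^{-1}$, and $D_0\in\U$ such that
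\[
\bB[D_0]\subseteq\dom{p}\cap\dom{q},\qquad w(\bB p)\leq1,\qquad w(\bB q)\leq1.
\]
The domains of $p$ and $q$ contain $D_0$, and so have cardinality $\kappa$.

Put $f=p^{-1}hq$. Let $A_\delta=(B_\delta\cap\dom{h})p$ for $\delta\in D_0$, and $A_\delta=\emptyset$ otherwise. Since $\bB h\subseteq\bB$, this is a family in $\dom{f}$ with $\bA\subseteq\bB p$ and $\bA f\subseteq\bB q$. Thus every subfamily of $\bA$ or of $\bA f$ has weight $0$ or $1$. By \eqref{eq:zero}, $f$ preserves the weight of every subfamily of $\bA$. Lemma \ref{lem:inside} now gives $D\in\U$ with $f|_{\bA[D]}\in T$. This remains true if we shrink $D$. So, by Lemma \ref{lem:families}(ii), we may assume that $D\subseteq D_0$ and that $Z=\bB[D]$ satisfies
\[
|\dom{p}\setminus Z|=|\dom{q}\setminus Z|=\kappa.
\]

By Lemma \ref{lem:total}, there are total $u\in V$ and $v\in V^{-1}$ which agree on $Z$ with $p$ and $q$ respectively, and whose restrictions to $X\setminus Z$ lie in $T$. By the choice of $\bB$, we have $Zh\subseteq Z$, $(X\setminus Z)h\subseteq X\setminus Z$, and $h|_{X\setminus Z}\in T$. Hence
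\[
u^{-1}hv=f|_{\bA[D]}\ \cup\ \bigl(u|_{X\setminus Z}\bigr)^{-1}\bigl(h|_{X\setminus Z}\bigr)\bigl(v|_{X\setminus Z}\bigr)
\]
is a union of two elements of $T$, and so lies in $T\subseteq V$. Since $u$ and $v$ are total,
\[
h=u\,(u^{-1}hv)\,v^{-1}\in V.
\]
This proves the first assertion.

Now let $V$ be any proper subsemigroup containing $T$, and choose $\alpha$ with $V\subseteq W_\alpha$ or $V\subseteq W_\alpha^{-1}$. By Theorem \ref{thm:chain}, there are a permutation $g\notin W_\alpha\cup W_\alpha^{-1}$ and $\beta\geq\alpha$ such that $g\in W_\beta\cap W_\beta^{-1}$. So $V$ is strictly contained in one of the proper subsemigroups $W_\beta$ and $W_\beta^{-1}$. If $V=V^{-1}$, then $V$ is strictly contained in the proper inverse subsemigroup $W_\beta\cap W_\beta^{-1}$. Hence $V$ is neither a maximal subsemigroup nor a maximal inverse subsemigroup.
\end{proof}

\section{The symmetric group}

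In this section we prove the main result of the paper. By Theorem \ref{thm:chain}, the groups $G_\alpha$ form an increasing chain of proper subgroups containing $G$, and their union is $\Sym{X}$.

\begin{theorem}\label{thm:group}
Let $|X|$ be an infinite successor cardinal, and let $G$ be the proper subgroup of $\Sym{X}$ defined above.
\begin{enumerate}[\normalfont(i)]
\item Every proper subgroup of $\Sym{X}$ containing $G$ is contained in $G_\alpha$ for some $\alpha<\dd$. In particular, $G$ is contained in no maximal subgroup of $\Sym{X}$.
\item $G$ is contained in no maximal subsemigroup of $\Sym{X}$.
\end{enumerate}
\end{theorem}

Partition $X$ into three moieties $X_0,X_1,X_2$, and use Lemma \ref{lem:transitive} to fix bijections $t_i\in T$ from $X$ onto $X_i$. For $f_0,f_1,f_2\in\Sym{X}$ we write
\[
(f_0,f_1,f_2)=t_0^{-1}f_0t_0\ \cup\ t_1^{-1}f_1t_1\ \cup\ t_2^{-1}f_2t_2.
\]
This identifies $\Sym{X}^3$ with the group of permutations preserving each $X_i$. By Theorem \ref{thm:chain}(i), a triple of elements of $G$ lies in $G$. For the same reason $\bigcup_it_i^{-1}t_{\pi(i)}\in G$ for every permutation $\pi$ of $\{0,1,2\}$. Conjugation by these elements permutes the coordinates. So if a triple lies in a subsemigroup containing $G$, then so does every rearrangement of it.

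\begin{lemma}\label{lem:corner}
Let $H$ be a subsemigroup of $\Sym{X}$ containing $G$, and let $h\in\Sym{X}$. Then $h\in H$ if and only if $(h,1,1)\in H$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:outside} and Lemma \ref{lem:families}(ii), there is $Z\subseteq X$ such that $Zh=Z$, $|X\setminus Z|=\kappa$, and $h|_{X\setminus Z}\in T$. Then $h=h_1h_2$, where $h_1=h|_Z\cup\id_{X\setminus Z}$ and $h_2=\id_Z\cup\,h|_{X\setminus Z}\in G$. By Lemma \ref{lem:transitive}, there is a bijection $s\in T$ from $X\setminus Z$ onto $X\setminus Zt_0$. Then $g=t_0|_Z\cup s$ lies in $G$, and $g^{-1}h_1g=(h_1,1,1)$. Therefore
\[
(h,1,1)=g^{-1}\,h\,h_2^{-1}\,g\,(h_2,1,1).
\]
So $h$ and $(h,1,1)$ lie in the same double coset of $G$, and $H$ is a union of such double cosets.
\end{proof}

\begin{lemma}\label{lem:partner}
Let $H$ be a subsemigroup of $\Sym{X}$ which contains $G$ and is not contained in any $W_\alpha$ or $W_\alpha^{-1}$. Then for every $f\in\Sym{X}$ there is $j\in\Sym{X}$ such that $(f,j,1)\in H$.
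\end{lemma}

\begin{proof}
Let $V$ be the set of $p\in I_X$ such that $t_0^{-1}pt_0$ extends to an element of $H$ fixing $X_2$ pointwise. Since $t_0$ is total, $V$ is a subsemigroup of $I_X$. It contains $H$ by Lemma \ref{lem:corner}.

Let $p\in T$. The domain and image of $t_0^{-1}pt_0\in T$ are subsets of $X_0$, so their complements in $X_0\cup X_1$ have cardinality $\kappa$. By Lemma \ref{lem:transitive}, some $s\in T$ is a bijection from the first complement onto the second. Then $t_0^{-1}pt_0\cup s\cup\id_{X_2}\in G$, and so $p\in V$.

Thus $T\cup H\subseteq V$, and Theorem \ref{thm:inverse} gives $V=I_X$. In particular, some element of $H$ extends $t_0^{-1}ft_0$ and fixes $X_2$ pointwise. It preserves $X_0$ and $X_2$, hence also $X_1$, and so has the form $(f,j,1)$.
\end{proof}

It remains to remove the second coordinate. We use Ore's theorem \cite{Ore} that every permutation of an infinite set is a commutator. We also use two facts which can be checked one cycle at a time: every permutation is conjugate to its inverse, and is a product of two elements of order at most $2$.

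\begin{proof}[Proof of Theorem \ref{thm:group}]
{\bf (i)} Let $H$ be a subgroup of $\Sym{X}$ which contains $G$ and lies in no $G_\alpha$. Since $H=H^{-1}$, it lies in no $W_\alpha$ or $W_\alpha^{-1}$. Let $f,f'\in\Sym{X}$. By Lemma \ref{lem:partner} and a rearrangement of coordinates, $H$ contains elements $(f,j,1)$ and $(f',1,j')$. Their commutator is $([f,f'],1,1)$, and so $[f,f']\in H$ by Lemma \ref{lem:corner}. Hence $H=\Sym{X}$.

A maximal subgroup containing $G$ would therefore equal $G_\alpha$ for all sufficiently large $\alpha$. This is impossible, since the union of the groups $G_\alpha$ is $\Sym{X}$.

\medskip\noindent
{\bf (ii)} Suppose that $H$ is a maximal subsemigroup of $\Sym{X}$ containing $G$. The sets $W_\alpha\cap\Sym{X}$ form a chain of proper subsemigroups with union $\Sym{X}$, and so do the sets $W_\alpha^{-1}\cap\Sym{X}$. Hence none of them contains $H$, and Lemma \ref{lem:partner} applies to $H$.

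Since $H$ is proper, there is an involution $f\notin H$, and $H\cup\{f\}$ generates $\Sym{X}$ as a semigroup. Choose $j$ with $(f,j,1)\in H$. Squaring gives $(1,j^2,1)\in H$, and so $j^2\in H$ by Lemma \ref{lem:corner}. Suppose that $k\in\Sym{X}$ is written as a product of elements of $H$ and $n$ copies of $f$. Replacing each factor $h\in H$ by $(h,1,1)$, and each $f$ by $(f,j,1)$, we find that
\begin{equation}\label{eq:word}
(k,j^n,1)\in H.
\end{equation}

We claim that $j^{-2}\in H$. Choose $c\in\Sym{X}$ with $c^{-1}jc=j^{-1}$. Write $c$ and $c^{-1}$ as products of elements of $H\cup\{f\}$, and let $n$ be the total number of copies of $f$ in the two products. Let $N>n$ be even. Then $j^N\in H$ and $j^{-N}=c^{-1}j^Nc$, so $(j^{-N},j^n,1)\in H$ by \eqref{eq:word}. Multiplying by its rearrangement $(j^n,j^{-N},1)$ gives $(j^{-r},j^{-r},1)\in H$, where $r=N-n\geq1$. Hence
\[
(j^{-2},1,1)=(j^{-r},j^{-r},1)^2\,(j^{2r-2},1,1)\,(1,j^{2r},1)\in H,
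\]
and the claim follows from Lemma \ref{lem:corner}.

Now let $k\in\Sym{X}$ be arbitrary, and take $n$ as in \eqref{eq:word}. Then
\[
(k^2,1,1)=(k,j^n,1)^2\,(1,j^{-2n},1)\in H,
\]
and so $k^2\in H$. Every commutator is a product of squares, since $a^{-1}b^{-1}ab=(a^{-1})^2(ab^{-1})^2b^2$. Hence $H=\Sym{X}$, a contradiction.
\end{proof}

By the theorem of Macpherson and Praeger \cite{MP} quoted in the introduction, any $|X|$ permutations of $X$ lie in a maximal subgroup. They also lie in a subgroup of the opposite kind.

\begin{corollary}\label{cor:small}
Let $|X|$ be an infinite successor cardinal, and let $F\subseteq I_X$ with $|F|\leq|X|$. Then $F$ lies in a proper inverse submonoid of $I_X$ which is contained in no maximal subsemigroup and no maximal inverse subsemigroup of $I_X$. If $F\subseteq\Sym{X}$, then $F$ lies in a proper subgroup of $\Sym{X}$ which is contained in no maximal subgroup and no maximal subsemigroup of $\Sym{X}$.
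\end{corollary}

\begin{proof}
By Theorem \ref{thm:chain}(iii), $F\subseteq W_\alpha\cap W_\alpha^{-1}$ for some $\alpha$. This proper inverse submonoid contains $T$, and the proper subgroup $G_\alpha$ contains $G$. Now apply Theorems \ref{thm:inverse} and \ref{thm:group}.
\end{proof}

We used that $|X|$ is a successor cardinal both in Lemma \ref{lem:guess} and in the definition of weights, and our argument does not apply when $|X|$ is $\aleph_0$ or any other limit cardinal. Indeed, by results of Landver and Shelah, the analogue of Lemma \ref{lem:guess} can consistently fail at an inaccessible cardinal; see \cite[Section 3]{BBFM}. We do not know whether ZFC proves that $\Sym{X}$ has a proper subgroup contained in no maximal subgroup for every uncountable $X$.

\end{document}
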